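\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\as}{\alpha^{\sharp}}
\newcommand{\bs}{\beta^{\sharp}}
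\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\dott}{\,\cdot\,}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Ablowitz--Ladik Hierarchy with Arbitrary Initial Data]{Solutions of the Ablowitz--Ladik Hierarchy with Arbitrary Initial Data and Their Exact Life Span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the explicit solution of the Ablowitz--Ladik hierarchy from finite-band initial data to complex-valued initial data subject to no growth condition. We prove a necessary and sufficient condition for solvability on a prescribed time domain and represent the solution by a Fredholm formula. In the focusing case this determines the life span of the real-analytic solution for every initial sequence. In particular, the focusing Ablowitz--Ladik equation is globally solvable for all data of size $o(|n|^{1/2})$, while data of size $O(|n|^{1/2})$ can blow up in finite time.
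\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fifty years ago, Ablowitz and Ladik \cite{AL75}, \cite{AL76} found the integrable lattice system
\begin{equation}\label{AL}
\begin{split}
-i\alpha_t-(1-\alpha\beta)(\alpha^-+\alpha^+)+2\alpha&=0,\\
-i\beta_t+(1-\alpha\beta)(\beta^-+\beta^+)-2\beta&=0,
\end{split}
\end{equation}
where $\alpha,\beta$ depend on $n\in\Z$ and on time, and $f^\pm(n)=(S^\pm f)(n)=f(n\pm1)$. Its focusing reduction $\beta=-\overline\alpha$ is the discrete nonlinear Schr\"odinger equation
\begin{equation}\label{fAL}
-i\alpha_t-(1+|\alpha|^2)(\alpha^-+\alpha^+)+2\alpha=0.
\end{equation}
The system \eqref{AL} belongs to a hierarchy of flows, the Ablowitz--Ladik (AL) hierarchy. Our aim is to decide for which initial data, and for how long, these flows have solutions that are analytic in time, and to give a formula for them.

Finite-band solutions of \eqref{AL} were expressed in theta functions by Miller, Ercolani, Krichever, and Levermore \cite{MEKL} (see also Vekslerchik \cite{Ve}). Our point of departure is the treatment of the whole hierarchy by Gesztesy, Holden, Michor, and Teschl \cite{GHMT1}. Their principal result, \cite[Theorem 4.6]{GHMT1}, gives a theta function representation for any flow under three assumptions: the initial data solve a stationary AL equation, the associated hyperelliptic curve is nonsingular, and a solution with $\alpha\beta\notin\{0,1\}$ exists on $\Z\times\R$. In \cite{GHMT2} the same authors proved global solvability for a set of initial divisors of full measure.

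For general bounded data, local solvability follows from the theory of differential equations in Banach spaces (see, e.g., Michor \cite{Mi}). In the defocusing case $\beta=\overline\alpha$, Hennig, Karachalios, Mantzavinos, Mitsotakis, and Prinari \cite{HKMMP} proved global existence in the closed unit ball of $\ell^\infty(\Z)$ and exhibited blow-up outside of it. For \eqref{fAL}, Angelopoulos, Killip, and Visan \cite{AKV} constructed global solutions for almost every datum drawn from an invariant white noise measure.

The closest precedents for our results concern other equations. For the real Toda lattice, unbounded data were treated by Aggarwal \cite{Ag} and by Kotani, Xu, and Zhang \cite{KXZ}. Zhang \cite{Zh} then characterized the data with global solutions by the exponential moments of their two half-line spectral measures. His argument rests on self-adjointness and positive spectral measures, which are available neither for complex-valued nor for focusing AL data. For continuous soliton equations of parabolic type, Domrin \cite{Do1} proved that the local holomorphic Cauchy problem is solvable precisely when certain formal scattering data lie in a Gevrey class, and that local solutions continue meromorphically in the space variable. In \cite{Do2} he used unitary symmetry to exclude real poles for the focusing nonlinear Schr\"odinger equation. We take from his work the idea that possibly divergent series can serve as spectral data.

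Several classical tools enter as well: the Schur algorithm \cite{Si2}, loop group factorization \cite{SW}, and integral equations of Krein and Gelfand--Levitan type on a finite interval (cf.\ \cite{Sa}, \cite{Si1} for the related local inverse spectral theory). The requirement that a linear system have only meromorphic solutions is the Picard property studied by Gesztesy and Weikard \cite{GW}. Here it is imposed in the time variable.

To initial data with $\alpha\beta\neq1$ we attach two sequences $\as,\bs$, each term of which is a polynomial in finitely many values of $\alpha,\beta$. Our results are the following:

$\bullet$ On any star-shaped complex time domain, an AL flow has a meromorphic solution with the Picard property if and only if the \emph{linearized} flow with data $\as,\bs$ has a holomorphic solution. The nonlinear solution is then given by a Fredholm formula in terms of the linear one (Theorem \ref{main}).

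$\bullet$ A Cauchy--Hadamard formula gives the exact radius of the largest such disk (Corollary \ref{radius}).

$\bullet$ The radius is infinite for all finite-band data, with singular curves and zeros of $\alpha\beta$ allowed and with no exceptional set (Theorem \ref{band}). For a flow of order $r$ it is also infinite for all data of size $o(|n|^{1/(2r)})$ (Theorem \ref{growth}).

$\bullet$ In the focusing case, for every initial sequence, the nonlinear and the linear problem have real-analytic solutions on exactly the same time intervals. Hence data of size $o(|n|^{1/(2r)})$ have global solutions (Theorem \ref{focus}).

$\bullet$ This growth condition is sharp for every focusing flow, and \eqref{fAL} has a solution of size $O(|n|^{1/2})$ which blows up in finite time (Theorem \ref{sharp}).

Thus all three assumptions of \cite[Theorem 4.6]{GHMT1} are removed, with a Fredholm determinant taking the place of the theta function. Uniqueness always refers to solutions that are analytic in $t$. Remark \ref{rem} explains why some such restriction is needed.

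Section \ref{s2} introduces the Weyl series and expresses the hierarchy through them. Section \ref{s3} derives the integral equation and proves the principal theorem. Section \ref{s4} applies it to finite-band, unbounded, and focusing data. Appendix \ref{sA} contains the asymptotic analysis behind the necessity of our condition, and Appendix \ref{sB} constructs the solution that blows up.

\section{The Ablowitz--Ladik Hierarchy, Weyl Series, and Zero-Curvature Pairs}\label{s2}

In this section we rewrite the hierarchy of \cite[Sect.\ 2]{GHMT1} in terms of four formal power series. The following is our only standing assumption.

\begin{hypothesis}\label{hyp}
$(i)$ The initial data $\alpha^{(0)},\beta^{(0)}\in\C^{\Z}$ satisfy $\alpha^{(0)}(n)\beta^{(0)}(n)\neq1$, $n\in\Z$.\\
$(ii)$ $c(z)=\sum_{j=-r_-}^{r_+}c_jz^j$ is a nonconstant Laurent polynomial, where $r_\pm\geq0$, and $c_{\pm r_\pm}\neq0$ if $r_\pm\geq1$. We call $r=\max\{r_-,r_+\}$ its order.
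\end{hypothesis}

Expansions at $z=\infty$ and $z=0$ will be handled together as pairs $f=(f_\infty,f_0)$ in the algebras
\[
\cH=\C((z^{-1}))\times\C((z)),\quad
\cO=\C[[z^{-1}]]\times\C[[z]],\quad
\cN=z^{-1}\C[[z^{-1}]]\times\C[[z]].
\]
We embed $\cL=\C[z,z^{-1}]$ diagonally in $\cH$. Then $\cH=\cL\oplus\cN$, and we write $\Pi$ for the projection onto $\cL$. Thus $\Pi f$ collects the nonnegative powers of $f_\infty$ and the negative powers of $f_0$. With $[z^k]$ denoting the coefficient of $z^k$, we set
\[
\res{f}=[z^{-1}]f_\infty-[z^{-1}]f_0 .
\]
This functional vanishes on $\cL$. For $f\in\cN$ the numbers $\res{z^kf}$, $k\in\Z$, are the coefficients of $f$ up to sign.

Let $\fn$ be the set of $2\times2$ matrices with first row in $\cN$ and second row in $z\cN$. Since $\cN$ and $z\cN$ are ideals of $\cO$, it is a right ideal in the algebra of matrices over $\cO$. The same notation is used after adjoining a formal variable $t$, that is, in $\cH[[t]]$. Finally, $\sigma_2,\sigma_3$ denote the usual Pauli matrices.

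Given sequences $\alpha,\beta$ with $\gamma=1-\alpha\beta$ nowhere zero, define their \emph{Weyl series} $a(n)\in\cN$ and $b(n)\in z\cN$ by the Schur-type recursions
\begin{equation}\label{schur}
\begin{aligned}
b_\infty&=\frac{\beta+z^{-1}b_\infty^-}{1+\alpha z^{-1}b_\infty^-},&\qquad
a_\infty&=z^{-1}\frac{a_\infty^+-\alpha^+}{1-\beta^+a_\infty^+},\\
a_0&=\frac{\alpha+za_0^-}{1+\beta za_0^-},&
b_0&=z\,\frac{b_0^+-\beta^+}{1-\alpha^+b_0^+}.
\end{aligned}
\end{equation}
These determine the coefficients successively, as polynomials without constant term in finitely many shifts of $\alpha,\beta$. No convergence is assumed. Put
\begin{equation}\label{UWM}
U=\begin{pmatrix}z&\alpha\\ \beta z&1\end{pmatrix},\quad
W=\begin{pmatrix}1&a\\ b&1\end{pmatrix},\quad
M=\tfrac12W\sigma_3W^{-1}.
\end{equation}
Since $ab$ vanishes at both $\infty$ and $0$, the matrix $W$ is invertible over $\cO$, and $W^{\pm1}\in I+\fn$. Multiplying out, one obtains from \eqref{schur}
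\begin{equation}\label{UW}
UW^-=W\Lambda,\quad \Lambda=\diag(z\lambda_1,\lambda_2),
\end{equation}
where
\[
\lambda_1=\Big(1+\alpha z^{-1}b_\infty^-,\ \frac{\gamma}{1-\alpha b_0}\Big),\quad
\lambda_2=\Big(\frac{\gamma}{1-\beta a_\infty},\ 1+\beta za_0^-\Big)
\]
are units of $\cO$.

Because $\cH=\cL\oplus\cN=\cL\oplus z\cN$, there is a unique matrix $V=V(z,n)$ over $\cL$ such that
\begin{equation}\label{V}
V-icM\in\fn .
\end{equation}
The \emph{AL flow with symbol $c$} is the zero-curvature equation
\begin{equation}\label{zc}
U_t=VU-UV^- .
\end{equation}

\begin{lemma}\label{ident}
Equation \eqref{zc} is the flow $\operatorname{AL}_{(r_-,r_+)}$ of \cite{GHMT1}, with summation constants $c_{r_\pm-s,\pm}=c_{\pm s}$, $1\leq s\leq r_\pm$, and $c_{r_\pm,\pm}=c_0$. In particular, it expresses $\alpha_t,\beta_t$ as polynomials in finitely many shifts of $\alpha,\beta$.
\end{lemma}
\begin{proof}
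Write $M=\left(\begin{smallmatrix}g&-f\\ h&-g\end{smallmatrix}\right)$, so that $(f,g,h)=(a,\frac12(1+ab),b)/(1-ab)$. Expand
\begin{align*}
(f,g,h)_\infty&=\sum_{\ell\geq0}\big(z^{-1}\hat f_{\ell,+},\hat g_{\ell,+},\hat h_{\ell,+}\big)z^{-\ell},\\
(f,g,h)_0&=\sum_{\ell\geq0}\big(\hat f_{\ell,-},\hat g_{\ell,-},z\hat h_{\ell,-}\big)z^{\ell}.
\end{align*}
By \eqref{UW}, $UM^-=MU$, that is,
\begin{gather*}
g-g^-=z^{-1}\alpha h^-+\beta f=\alpha h+z\beta f^-,\\
f=zf^-+\alpha(g+g^-),\quad h=z^{-1}h^-+\beta(g+g^-).
\end{gather*}
Coefficient by coefficient these are the recursion relations of \cite[Sect.\ 2]{GHMT1}. Apart from $\hat g_{0,\pm}=\frac12$, all coefficients are polynomials without constant term. They are therefore the homogeneous coefficients of that paper. By \eqref{V}, the first row of $V$ is that of $i\Pi(cM)$, and the second row is that of $iz\Pi(z^{-1}cM)$. These are the rows of the matrix $V_{\underline r}^+$ of \cite{GHMT1}.
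\end{proof}

The flows of \cite{GHMT1} depend on $c_{r_+,+}$ and $c_{r_-,-}$ only through their sum, so every nonlinear flow arises in this way. The system \eqref{AL} has symbol $z+z^{-1}-2$. We record that, by \eqref{V},
\begin{equation}\label{Vas}
V=\frac{i}{2}c_{r_+}z^{r_+}\sigma_3+
\begin{pmatrix}O(z^{r_+-1})&O(z^{r_+-1})\\ O(z^{r_+})&O(z^{r_+-1})\end{pmatrix},
\quad z\to\infty,
\end{equation}
if $r_+\geq1$. If $r_-\geq1$, the analogous statement holds as $z\to0$, with $z,r_+,c_{r_+}$ replaced by $z^{-1},r_-,c_{-r_-}$ and the two off-diagonal bounds interchanged.

\begin{lemma}\label{diag}
Let $Y(n)$, $n\in\Z$, be matrices over $\cH$ with off-diagonal entries in $\cO$. If $Y\Lambda-\Lambda Y^-$ is diagonal for all $n$, then so is $Y$. The same holds over $\cH[[t]]$ if each $\gamma(n)$ is a unit of $\C[[t]]$.
\end{lemma}
\begin{proof}
We have $Y_{12}\lambda_2=z\lambda_1Y_{12}^-$ and $Y_{21}z\lambda_1=\lambda_2Y_{21}^-$. Iterating in both directions shows that $Y_{12}(n)$ and $Y_{21}(n)$ lie in $\bigcap_{k\in\Z}z^k\cO=\{0\}$.
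\end{proof}

\section{The Time-Dependent Formalism for Arbitrary Initial Data}\label{s3}

Hypothesis \ref{hyp} is assumed throughout this section. By Lemma \ref{ident}, \eqref{zc} has a unique formal solution $\alpha(n,t),\beta(n,t)\in\C[[t]]$ with initial values $\alpha^{(0)},\beta^{(0)}$. It is the Taylor series of any solution that is analytic at $t=0$. From now on $a,b,U,V,W$ are built from this formal solution, and a superscript $(0)$ indicates their values at $t=0$.

Let $T=T(z,n,t)$, with entries in $\cL[[t]]$, be the fundamental matrix of the temporal linear problem,
\begin{equation}\label{T}
T_t=VT,\quad T|_{t=0}=I .
\end{equation}
By \eqref{zc}, $TU^{(0)}$ and $UT^-$ solve the same initial value problem. Hence
\begin{equation}\label{TU}
TU^{(0)}=UT^- .
\end{equation}

Let $\Omega\subseteq\C$ be a domain which is star-shaped with respect to $0$. We call a series in $\C[[t]]$ \emph{holomorphic} (\emph{meromorphic}) \emph{in $\Omega$} if it converges near $0$ and its sum extends to a holomorphic (meromorphic) function on $\Omega$.

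Next we introduce the linear problem. Fix a base site $n$, and define $\as,\bs\in\C^\Z$ from the initial Weyl series at that site by
\begin{equation}\label{sharpdef}
a_0^{(0)}-a_\infty^{(0)}=\sum_{k\in\Z}\as(k)z^{-k},\qquad
b_\infty^{(0)}-b_0^{(0)}=\sum_{k\in\Z}\bs(k)z^{k}.
\end{equation}
For instance, $\as(-1),\as(0),\as(1),\as(2)$ are the values of $\gamma\alpha^-,\alpha,\alpha^+,\gamma^+\alpha^{++}$ at $(n,0)$. The linearization of \eqref{zc} at zero is
\begin{equation}\label{lin}
\as_t=ic(S^+)\as,\qquad \bs_t=-ic(S^-)\bs .
\end{equation}
Its unique formal solution with the data \eqref{sharpdef} is
\begin{equation}\label{linsol}
\as(k,t)=-\res{z^{k-1}e^{itc}a^{(0)}},\qquad
\bs(k,t)=\res{z^{-k-1}e^{-itc}b^{(0)}}.
\end{equation}
In general these are not the coefficients of the Weyl series at time $t$. The latter obey the nonlinear equations of the next lemma.

\begin{lemma}\label{fact}
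The Weyl series satisfy
\begin{equation}\label{ric}
\begin{split}
b_t&=V_{21}+(V_{22}-V_{11})b-V_{12}b^2,\\
a_t&=V_{12}+(V_{11}-V_{22})a-V_{21}a^2 .
\end{split}
\end{equation}
Moreover, there is a diagonal matrix $D\in I+\fn$ with $D|_{t=0}=I$ such that
\begin{equation}\label{TW}
TW^{(0)}e^{-itc\sigma_3/2}=\widehat W,\qquad \widehat W=WD\in I+\fn .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y=W^{-1}(VW-W_t)$. By \eqref{UWM} and \eqref{V},
\[
Y-\tfrac i2c\sigma_3=W^{-1}\big((V-icM)W-W_t\big)\in\fn .
\]
Differentiating \eqref{UW} and using \eqref{zc} gives $\Lambda_t=Y\Lambda-\Lambda Y^-$. So $Y$ is diagonal by Lemma \ref{diag}. Eliminating $Y_{11},Y_{22}$ from $W_t=VW-WY$ yields \eqref{ric}.

Now set $D=\exp\int_0^t(Y-\frac i2c\sigma_3)\,ds$. Then $WDe^{itc\sigma_3/2}$ solves $\Psi_t=V\Psi$ and equals $W^{(0)}$ at $t=0$. It therefore equals $TW^{(0)}$.
\end{proof}

The Riccati equations \eqref{ric} lead to the necessity of our condition.

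\begin{lemma}\label{nec}
Fix $n$. Suppose that the coefficients of $V(\dott,n,t)$ are meromorphic in $\Omega$, and that so is $T(z,n,t)$ for each $z\neq0$. Then all $\as(k,t),\bs(k,t)$ with base site $n$ are holomorphic in $\Omega$.
\end{lemma}
\begin{proof}
Each series in \eqref{linsol} is the sum of a contribution from $\infty$ and one from $0$. Suppose $r_+\geq1$. By \eqref{Vas} and \eqref{ric}, Lemma \ref{sector} applies with
\begin{equation}\label{choices}
(X,\phi,q)=(V,\,b_\infty,\,ic),\qquad
(X,\phi,q)=\left(\begin{pmatrix}V_{22}&z^{-1}V_{21}\\ zV_{12}&V_{11}\end{pmatrix},\,za_\infty,\,-ic\right).
\end{equation}
(The second system has the solutions $(\psi_2,z\psi_1)^\top$, where $(\psi_1,\psi_2)^\top$ solves the first.) So the contributions from $\infty$ are holomorphic in $\Omega$. If $r_+=0$, then $e^{\pm itc}$ is a power series in $z^{-1}$ with entire coefficients, and these contributions are finite sums of entire functions.

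The contributions from $0$ are treated in the same way in the variable $z^{-1}$, with $(\phi,q)=(a_0,-ic)$ and $(\phi,q)=(z^{-1}b_0,ic)$. The corresponding systems are those satisfied by $(\psi_2,\psi_1)^\top$ and $(z\psi_1,\psi_2)^\top$.
\end{proof}

For the converse we turn \eqref{TW} into an integral equation. Suppose that all $\as(k,t),\bs(k,t)$ are holomorphic in $\Omega$. Let $\cP$ be the span of $z^j$, $-r\leq j<r$, and write
\[
\frac{c(w)-c(z)}{w-z}=\sum_{j,\ell}C_{j,\ell}\,z^jw^\ell .
\]
Define linear maps of $\cP$ into itself by $A_0p=\Pi(pa^{(0)})$, $B_0p=\Pi(pb^{(0)})$, and
\begin{equation}\label{kernels}
\begin{split}
A(s)z^k&=-i\sum_{j,\ell}C_{j,\ell}\,\as(k+\ell+1,s)\,z^j,\\
B(s)z^k&=-i\sum_{j,\ell}C_{j,\ell}\,\bs(-k-\ell-1,s)\,z^j .
\end{split}
\end{equation}
For \eqref{AL}, in the basis $1,z^{-1}$, one has $A_0=\diag(0,\alpha^{(0)}(n))$, $B_0=\diag(\beta^{(0)}(n),0)$, and
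\[
A(s)=i\begin{pmatrix}-\as(1,s)&-\as(0,s)\\ \as(0,s)&\as(-1,s)\end{pmatrix},\quad
B(s)=i\begin{pmatrix}-\bs(-1,s)&-\bs(0,s)\\ \bs(0,s)&\bs(1,s)\end{pmatrix}.
\]

Let $\mu$ be Lebesgue measure on $[0,1]$ plus unit masses at $0$ and $1$, and let $\cX=L^2(\mu;\cP)$. Denote by $\chi,\chi_0,\chi_1$ the characteristic functions of $(0,1),\{0\},\{1\}$. For $t\in\Omega$ define Volterra-type operators on $\cX$ by
\begin{equation}\label{ops}
\begin{split}
(\cA_t\varphi)(x)&=A_0\varphi(x)+t\chi(x)\int_{(x,1]}A(t(y-x))\varphi(y)\,d\mu(y),\\
(\cB_t\varphi)(x)&=B_0\varphi(x)+t\chi(x)\int_{[0,x)}B(t(x-y))\varphi(y)\,d\mu(y).
\end{split}
\end{equation}
They involve the linear solution only on the segment $[0,t]$. We also set
\[
\cK(t)=\begin{pmatrix}I&\cB_t\\ \cA_t&I\end{pmatrix},\qquad
(\cF_t\varphi)(z)=\int_{[0,1]}e^{itxc(z)}\varphi(x)(z)\,d\mu(x).
\]

\begin{lemma}\label{inter}
$(i)$ As series in $\cL[[t]]$,
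\[
\cF_t\cA_t\varphi=\Pi\big(a^{(0)}\cF_t\varphi\big),\qquad
\cF_t\cB_t\varphi=e^{itc}\,\Pi\big(e^{-itc}b^{(0)}\cF_t\varphi\big),\quad\varphi\in\cX .
\]
$(ii)$ For $p_1,p_2\in\cP$, the system
\begin{equation}\label{sys}
f_1+e^{itc}\,\Pi\big(e^{-itc}b^{(0)}f_2\big)=e^{itc}p_1,\qquad
f_2+\Pi\big(a^{(0)}f_1\big)=p_2
\end{equation}
has at most one solution $f_1,f_2\in\cL[[t]]$.\\
$(iii)$ The operator $\cK(0)$ is invertible. The regularized Fredholm determinant
\[
\tau(n,t)={\det}_2\big(\cK(0)^{-1}\cK(t)\big)
\]
and the operator $\tau(n,t)\cK(t)^{-1}$ are holomorphic in $\Omega$, and $\tau(n,0)=1$.
\end{lemma}
\begin{proof}
$(i)$ For $f\in\cH$ put $\Delta f=\Pi(cf)-c\,\Pi f$. Then
\[
\Delta f=\sum_{j,\ell}C_{j,\ell}\,z^j\res{z^\ell f}.
\]
Indeed, both sides vanish on $\cL$ and are linear in $c$. For $f\in\cN$ and $c=z^m$, both equal $\sum_{\ell=0}^{m-1}z^{m-1-\ell}\res{z^\ell f}$ if $m\geq0$, and $-\sum_{\ell=m}^{-1}z^{m-1-\ell}\res{z^\ell f}$ if $m<0$. By \eqref{linsol} and \eqref{kernels} it follows that
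\[
A(s)p=i\Delta\big(e^{isc}pa^{(0)}\big),\qquad B(s)p=-i\Delta\big(e^{-isc}pb^{(0)}\big).
\]
Integrating the identity $\partial_s\big(e^{\mp isc}\Pi(e^{\pm isc}f)\big)=\pm ie^{\mp isc}\Delta(e^{\pm isc}f)$ now gives
\begin{align*}
\Pi\big(e^{isc}pa^{(0)}\big)&=e^{isc}A_0p+\int_0^se^{is'c}A(s-s')p\,ds',\\
e^{itc}\,\Pi\big(e^{-i(t-s)c}pb^{(0)}\big)&=e^{isc}B_0p+\int_s^te^{is'c}B(s'-s)p\,ds'.
\end{align*}
Take $s=ty$, $s'=tx$, $p=\varphi(y)$, and integrate with respect to $d\mu(y)$.

$(ii)$ Consider the difference of two solutions. Its lowest nonzero coefficient in $t$ would be a pair $f_1,f_2\in\cL$ with $f_1=-\Pi(b^{(0)}f_2)$ and $f_2=-\Pi(a^{(0)}f_1)$. Since $\cN$ is an ideal of $\cO$, this gives $f_1=\Pi((a^{(0)}b^{(0)})^mf_1)$ for all $m\in\N$. The right-hand side is zero for large $m$, because $a^{(0)}b^{(0)}$ vanishes at $\infty$ and $0$. So $f_1=f_2=0$.

$(iii)$ The operator $\cK(0)$ acts pointwise by a matrix on $\cP^2$, which is injective by the argument for $(ii)$. Since $\Omega$ is star-shaped, $\cK(t)-\cK(0)$ is a holomorphic family of Hilbert--Schmidt operators on $\Omega$. For any such family $K(t)$, both ${\det}_2(I+K(t))$ and ${\det}_2(I+K(t))(I+K(t))^{-1}$ are holomorphic, and the determinant vanishes exactly where $I+K(t)$ is not invertible \cite[Ch.\ 9]{Si3}.
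\end{proof}

We can now prove the principal result of this paper.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}, and let $\Omega\subseteq\C$ be a domain which is star-shaped with respect to $0$. The following are equivalent:\\
$(i)$ For one base site $n$, the solution $\as(k,t),\bs(k,t)$ of the linear problem \eqref{sharpdef}, \eqref{lin} is holomorphic in $\Omega$ for all $k\in\Z$.\\
$(ii)$ The same holds for every base site.\\
$(iii)$ The solution $\alpha(n,t),\beta(n,t)$ of the AL flow \eqref{zc} and the fundamental matrix $T(z,n,t)$ are meromorphic in $\Omega$ for all $n\in\Z$ and $z\in\C\setminus\{0\}$.

If these conditions hold, let $n\in\Z$ be the base site and put
\begin{equation}\label{phipsi}
\binom{\varphi_1}{\varphi_2}=\cK(t)^{-1}\binom{\chi_1}{0},\qquad
\binom{\tilde\varphi_1}{\tilde\varphi_2}=\cK(t)^{-1}\binom{0}{z^{-1}\chi_0}.
\end{equation}
Then
\begin{align}
\alpha(n,t)&=\sum_{k=-r}^{r-1}\int_{[0,1]}\as(k,tx)\,[z^k]\varphi_1(x)\,d\mu(x),\label{alpha}\\
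\beta(n,t)&=\sum_{k=-r}^{r-1}\int_{[0,1]}\bs(-k-1,t(1-x))\,[z^k]\tilde\varphi_2(x)\,d\mu(x),\label{beta}\\
T(z,n,t)&=e^{-itc(z)/2}
\begin{pmatrix}\cF_t\varphi_1&\cF_t\varphi_2\\ z\cF_t\tilde\varphi_1&z\cF_t\tilde\varphi_2\end{pmatrix}.\label{Tform}
\end{align}
In particular, $\tau\alpha$, $\tau\beta$, and $\tau T$ are holomorphic in $\Omega$.
\end{theorem}
\begin{proof}
Lemma \ref{nec} shows that $(iii)$ implies $(ii)$, and $(ii)$ contains $(i)$. Assume $(i)$ at the site $n$.

Let $(f_1,f_2)$ be the first row of $e^{itc/2}T$. By \eqref{TW},
\begin{equation}\label{rows}
e^{-itc}\big(f_1+b^{(0)}f_2\big)=\widehat W_{11}\in1+\cN,\qquad
a^{(0)}f_1+f_2=\widehat W_{12}\in\cN .
\end{equation}
Applying $\Pi$ shows that $(f_1,f_2)$ solves \eqref{sys} with $(p_1,p_2)=(1,0)$. Likewise, the second row $(\tilde f_1,\tilde f_2)$ of $z^{-1}e^{itc/2}T$ satisfies
\begin{equation}\label{rows2}
e^{-itc}\big(\tilde f_1+b^{(0)}\tilde f_2\big)=z^{-1}\widehat W_{21}\in\cN,\quad
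a^{(0)}\tilde f_1+\tilde f_2=z^{-1}\widehat W_{22}\in z^{-1}+\cN ,
\end{equation}
so it solves \eqref{sys} with $(p_1,p_2)=(0,z^{-1})$.

The functions \eqref{phipsi} are holomorphic near $t=0$. By Lemma \ref{inter}\,$(i)$, the Taylor series of $(\cF_t\varphi_1,\cF_t\varphi_2)$ and $(\cF_t\tilde\varphi_1,\cF_t\tilde\varphi_2)$ solve the same two systems. Lemma \ref{inter}\,$(ii)$ then yields \eqref{Tform}.

We have $\widehat W_{12}=aD_{22}$ and $\widehat W_{21}=bD_{11}$, where $D_{22}$ has constant term $1$ at $z=0$ and $D_{11}$ has constant term $1$ at $z=\infty$. Hence
\[
\alpha=-\res{z^{-1}\widehat W_{12}}=-\res{z^{-1}a^{(0)}f_1},\qquad
\beta=\res{z^{-1}\widehat W_{21}}=\res{e^{-itc}b^{(0)}\tilde f_2}.
\]
Inserting $f_1=\cF_t\varphi_1$, $\tilde f_2=\cF_t\tilde\varphi_2$ and using \eqref{linsol} gives \eqref{alpha} and \eqref{beta}. By Lemma \ref{inter}\,$(iii)$, the right-hand sides of \eqref{alpha}--\eqref{Tform} become holomorphic in $\Omega$ after multiplication by $\tau(n,t)$.

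It remains to reach the other sites. By \eqref{rows} and \eqref{rows2}, every moment $\res{z^k\widehat W_{j\ell}}$ is a finite sum of integrals of the form appearing in \eqref{alpha}, \eqref{beta}. So all coefficients of $\widehat W(n,t)$ are meromorphic in $\Omega$. The same is true of $b=\widehat W_{21}/\widehat W_{11}$ and $a=\widehat W_{12}/\widehat W_{22}$, since the denominators equal $1$ at $t=0$.

The leading coefficients of $a(n),b(n)$ give $\alpha,\beta$ at $n$ and $n+1$. The relations \eqref{schur} can be solved in either direction, dividing only by series with constant term $1$ or $\gamma$. Since $\gamma|_{t=0}\neq0$, all coefficients of $a(n\pm1),b(n\pm1)$ are meromorphic in $\Omega$. By induction, $\alpha,\beta$ are meromorphic in $\Omega$ at every site, and by \eqref{TU} so is $T$. This proves $(iii)$.
\end{proof}

For disks the criterion can be read off from the size of $\as,\bs$. Define $R\in[0,\infty]$ by
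\begin{equation}\label{R}
\frac1R=\max_{\pm}\ \limsup_{k\to\infty}\ \frac{e\,r_\pm|c_{\pm r_\pm}|}{k}
\big(|\as(\pm k)|+|\bs(\mp k)|\big)^{r_\pm/k},
\end{equation}
where a sign with $r_\pm=0$ is omitted.

\begin{corollary}\label{radius}
The conditions of Theorem \ref{main} hold for $\Omega=\{|t|<\rho\}$ if and only if $\rho\leq R$. In particular, $R$ is independent of the base site. The AL flow has a solution that is analytic near $t=0$ at each site if and only if $R>0$.
\end{corollary}
\begin{proof}
Write $e^{itc}=\sum_je_j(t)z^j$, and let $|t|\leq s'<s<R$. If $r_\pm\geq1$, Cauchy's estimate on the circle $|z|^{\pm r_\pm}=j/(r_\pm|c_{\pm r_\pm}|s)$ gives
\[
|e_{\pm j}(t)|\leq C\big(e\,r_\pm|c_{\pm r_\pm}|s/j\big)^{j/r_\pm},\quad j\in\N .
\]
If $r_\pm=0$, then $e_{\pm j}=0$ for $j\in\N$. By \eqref{R}, the series
\begin{equation}\label{conv}
\as(k,t)=\sum_je_j(t)\as(k+j),\qquad \bs(k,t)=\sum_je_j(-t)\bs(k-j)
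\end{equation}
converge uniformly for $|t|\leq s'$. So $(i)$ holds for $\rho\leq R$.

Conversely, suppose that the hypotheses of Lemma \ref{nec} hold in $\{|t|<\rho\}$, and let $r_+\geq1$. Apply Lemma \ref{sector} to the pairs $(X,\phi)$ in \eqref{choices}, now with the monomials $q=\pm ic_{r_+}z^{r_+}$. It shows that
\[
\sum_{\ell\geq0}\phi_{k+r_+\ell}(0)\,\frac{(\mp ic_{r_+}t)^\ell}{\ell!},\quad 0\leq k<r_+,
\]
converges for $|t|<\rho$. By the Cauchy--Hadamard and Stirling formulas, the term of \eqref{R} with the upper sign is at most $1/\rho$. The lower sign is treated likewise at $z=0$. Thus $\rho\leq R$.

Finally, if $\alpha,\beta$ converge near $t=0$ at each site, then $V(z,n,t)$ and $T(z,n,t)$ are holomorphic in some disk for fixed $n$. The preceding paragraph gives $R>0$.
\end{proof}

\section{Finite-Band, Unbounded, and Focusing Initial Data}\label{s4}

We first return to the setting of \cite{GHMT1}. Initial data are called \emph{finite-band} if they are stationary for the AL flow with some nonconstant symbol $d$. This means $U\cV^-=\cV U$, where $\cV$ is the matrix \eqref{V} with $d$ in place of $c$. The characteristic equation of $\cV$ defines the spectral curve.

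\begin{theorem}\label{band}
Assume Hypothesis \ref{hyp}, and let the initial data be finite-band, with an arbitrary spectral curve. Then $R=\infty$, so \eqref{alpha}, \eqref{beta} express the solution as quotients of entire functions of $t$. The solution remains finite-band with the same curve.
\end{theorem}
\begin{proof}
At $t=0$ let $Y=W^{-1}\cV W$. Then $Y-\frac i2d\sigma_3\in\fn$ and $Y\Lambda=\Lambda Y^-$. By Lemma \ref{diag}, $Y$ is diagonal, and hence
\[
\cV_{21}+(\cV_{22}-\cV_{11})b-\cV_{12}b^2=0,\qquad
\cV_{12}+(\cV_{11}-\cV_{22})a-\cV_{21}a^2=0 .
\]
Here $\cV_{11}\neq\cV_{22}$ by \eqref{Vas} or its analog at $0$. So the four initial Weyl series are algebraic over $\C(z)$ and therefore convergent. Their coefficients grow at most exponentially, which gives $R=\infty$.

By \eqref{TW}, $T\cV^{(0)}T^{-1}=WYW^{-1}$, with $W$ now taken at time $t$. This matrix has entries in $\cL[[t]]$ and differs from $idM$ by an element of $\fn$. So it is the matrix $\cV$ at time $t$. The stationary equation follows from \eqref{TU}, and the characteristic polynomial is unchanged.
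\end{proof}

Under the assumptions of \cite[Theorem 4.6]{GHMT1}, the series $b_\infty,1/a_\infty,1/a_0,b_0$ are the expansions of the function $\phi$ of that paper at $P_{\infty_+},P_{\infty_-},P_{0,+},P_{0,-}$. The theta function solution is analytic in $t$, so it coincides with \eqref{alpha}, \eqref{beta}.

Next we consider unbounded data, whose Weyl series may diverge. Put
\[
x_n=\max\{1,|\alpha^{(0)}(n)|,|\beta^{(0)}(n)|\},\qquad
\kappa=\limsup_{|n|\to\infty}|n|^{-1/r}x_nx_{n+1}.
\]

\begin{theorem}\label{growth}
Assume Hypothesis \ref{hyp} and $\kappa<\infty$. Then
\[
1/R\leq e\,r\,(6\kappa)^r\max\{|c_r|,|c_{-r}|\}.
\]
In particular, $R=\infty$ if $\kappa=0$, which holds whenever $|\alpha^{(0)}(n)|+|\beta^{(0)}(n)|=o(|n|^{1/(2r)})$.

If $\kappa=0$, let $\alpha_N,\beta_N$ be the solution whose initial data are set to zero for $|n|>N$. Then $(\alpha_N,\beta_N)(n,t)\to(\alpha,\beta)(n,t)$ as $N\to\infty$, locally uniformly in $t\in\C$ off the zeros of $\tau(n,\dott)$.
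\end{theorem}
\begin{proof}
Take the base site $0$, and let $\kappa_k=\max_{|m|\leq k}x_mx_{m+1}$. The coefficient of $z^{-k}$ in $b_\infty^{(0)}(0)$ does not change if the recursion \eqref{schur} is started with the value $0$ at the site $-k-1$. This produces rational functions $b_\infty(m)$, $-k\leq m\leq0$, with $b_\infty(-k)=\beta^{(0)}(-k)$. For $|z|\geq6\kappa_k$, the bound $|b_\infty(m-1)|\leq2x_{m-1}$ implies
\[
|b_\infty(m)|\leq\frac{x_m+1/3}{1-1/3}\leq2x_m .
\]
By induction and Cauchy's estimate, $|\bs(-k)|\leq2x_0(6\kappa_k)^k$. The series $a_0$, $za_\infty$, and $z^{-1}b_0$ obey recursions of the same form. Thus
\begin{equation}\label{est}
|\as(k)|+|\bs(k)|\leq4x_0x_1(6\kappa_{|k|})^{|k|},\quad k\in\Z .
\end{equation}
Since $\limsup_k k^{-1/r}\kappa_k=\kappa$, inserting \eqref{est} into \eqref{R} proves the bound on $R$.

The truncated data satisfy \eqref{est} with the same right-hand side, and they have the same $\as(k),\bs(k)$ for $|k|\leq N$. If $\kappa=0$, dominated convergence in \eqref{conv} shows that their linear solutions converge locally uniformly in $\C$. So the operators $\cK(t)$ converge in norm, locally uniformly, and the claim follows from \eqref{alpha}, \eqref{beta}. For a base site $n$, use $\kappa_{|k|+|n|}$ in place of $\kappa_{|k|}$.
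\end{proof}

For complex-valued data, poles can occur at real times. They cannot in the \emph{focusing case}, defined by
\begin{equation}\label{foc}
c_{-j}=\overline{c_j},\ j\in\Z,\qquad \beta^{(0)}=-\overline{\alpha^{(0)}} .
\end{equation}
Here Hypothesis \ref{hyp}\,$(i)$ is automatic, so $\alpha^{(0)}\in\C^\Z$ is arbitrary.

\begin{theorem}\label{focus}
Assume \eqref{foc}, and let $\cI\subseteq\R$ be an open interval containing $0$. The following are equivalent:\\
$(i)$ The AL flow has a solution with $\beta=-\overline\alpha$ and initial value $\alpha^{(0)}$ which is real-analytic on $\cI$ at each site.\\
$(ii)$ The linear equation $u_t=ic(S^+)u$ has a solution with initial value $\as$ which is real-analytic on $\cI$ at each site.

The solution in $(i)$ is unique and is given by \eqref{alpha}, where any singularities at real zeros of $\tau$ are removable. In particular, it exists on all of $\R$ if $\kappa=0$, and hence if $\alpha^{(0)}(n)=o(|n|^{1/(2r)})$.
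\end{theorem}
\begin{proof}
For $f\in\cH[[t]]$, let $f^*$ be obtained by conjugating all coefficients and replacing $z$ by $z^{-1}$. This interchanges the two components of $\cH$, maps $\cN$ onto $z\cN$, and fixes $c$. On matrices we let $*$ act entrywise.

By \eqref{schur}, the substitution $(\alpha,\beta)\mapsto(-\beta^*,-\alpha^*)$ takes $(a,b)$ to $(-b^*,-a^*)$. It therefore takes $U,W,M$ to $z\sigma_2U^*\sigma_2$, $\sigma_2W^*\sigma_2$, $-\sigma_2M^*\sigma_2$. Since $\sigma_2\fn^*\sigma_2=\fn$, it takes $V$ to $\sigma_2V^*\sigma_2$, and so it preserves \eqref{zc}. It also fixes the initial data. Uniqueness of the formal solution gives
\begin{equation}\label{sym}
\beta=-\alpha^*,\qquad T=\sigma_2T^*\sigma_2,\qquad \bs(k,t)=-\as(k,t)^* .
\end{equation}

Let $\cI'\subset\cI$ be a compact interval containing $0$. Assume $(i)$. For fixed $n$, the coefficients of $V$ extend holomorphically to a thin open rectangle $\Omega\supset\cI'$, and then so does $T$. Lemma \ref{nec} gives $(ii)$.

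Assume $(ii)$. Since $c_{\pm r}\neq0$, the linear equation expresses every component of $u$ through $2r$ consecutive components and their derivatives. So all $\as(k,t)$ are holomorphic in one rectangle $\Omega\supset\cI'$, symmetric about $\R$. By \eqref{sym} the same holds for $\bs(k,t)$. Theorem \ref{main} shows that $\alpha$ and $T$ are meromorphic in $\Omega$.

Fix $n$, $|z|=1$, and $t_0\in\Omega\cap\R$. Write $T=(t-t_0)^mT_0(t)$, where $m\in\Z$, $T_0$ is holomorphic at $t_0$, and $T_0(t_0)\neq0$. By \eqref{sym} and analytic continuation, $T$ has the form
\[
\begin{pmatrix}p&q\\ -\overline q&\overline p\end{pmatrix}
\]
for real $t$. So $T_0(t_0)$ has this form too, and a nonzero matrix of this form is invertible. Consequently,
\[
V=T_tT^{-1}=\frac{m}{t-t_0}\,I+(T_0)_tT_0^{-1}
\]
has off-diagonal entries that are holomorphic at $t_0$. As this holds for every $z$ on the unit circle, all coefficients of the Laurent polynomial $V_{12}$ are holomorphic at $t_0$. By \eqref{V}, $[z^{-r}]V_{12}=-ic_{-r}\alpha$. Thus $\alpha(n,\dott)$ has no pole at $t_0$, which proves $(i)$.

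The last assertion follows from Theorem \ref{growth}.
\end{proof}

By the Borel--Cantelli lemma, $\kappa=0$ almost surely if the $\alpha^{(0)}(n)$ are identically distributed with a finite moment of order $2r$. If they are also independent, a moment of order $r$ suffices. For \eqref{fAL} this covers the data of \cite{AKV}, and no invariance of their law is needed.

\begin{theorem}\label{sharp}
$(i)$ For every focusing flow and every $\varepsilon>0$ there are initial data with $|\alpha^{(0)}(n)|=\varepsilon|n|^{1/(2r)}$ whose real-analytic solution exists near $t=0$ but not for all $t>0$.\\
$(ii)$ There are $\eta,t_*>0$ and a real-analytic solution of \eqref{fAL} such that
\[
|\alpha(n,t)|\leq\frac{1+|n|^{1/2}}{t_*-t},\qquad
|\alpha(1,t)|=\frac{\eta}{t_*-t},\qquad n\in\Z,\ 0\leq t<t_* .
\]
\end{theorem}
\begin{proof}
Part $(ii)$ is proved in Appendix \ref{sB}. For $(i)$, choose $|\omega|=1$ with $-ic_r\omega^r>0$, and set $\alpha^{(0)}(n)=-\omega^ny_n$, where $y_n=\varepsilon|n|^{1/(2r)}$. Local existence follows from Theorem \ref{growth}.

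Write $b_\infty^{(0)}(n)=\omega^{-n}G_n(\zeta)$ with $\zeta=\omega/z$. Then \eqref{schur} becomes
\[
G_n=y_n+\frac{(1+y_n^2)\,\zeta G_{n-1}}{1-y_n\zeta G_{n-1}} .
\]
All coefficients of all $G_n$ are therefore nonnegative, and
\[
[\zeta^k]G_0\geq y_{-k}\prod_{j=1}^{k-1}y_{-j}^2\geq\varepsilon^{2k-1}\big((k-1)!\big)^{1/r},\quad k\in\N .
\]
Since $(r\ell-1)!\geq((\ell-1)!)^r$, the series
\[
[z^{0}]\big(e^{-itc_rz^r}b_\infty^{(0)}(0)\big)=\sum_{\ell\geq0}\big([\zeta^{r\ell}]G_0\big)\frac{(|c_r|t)^\ell}{\ell!}
\]
has a finite radius of convergence $t_1$. Suppose that the solution were real-analytic on $[0,t_1]$. Then $V(z,0,t)$ would be holomorphic in a rectangle $\Omega\supset[0,t_1]$. By Lemma \ref{sector} with $q=ic_rz^r$, the series would be holomorphic in $\Omega$. This contradicts Pringsheim's theorem, by which a power series with nonnegative coefficients is singular at the positive point of its circle of convergence.
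\end{proof}

\begin{remark}\label{rem}
$(i)$ The solution in Theorem \ref{sharp}\,$(ii)$ is rational in $t$ up to the factor $e^{-2it}$, and hence meromorphic in $\C$. It has a real pole, so by the proof of Theorem \ref{focus} the conditions of Theorem \ref{main} fail for $\Omega=\C$. Thus the requirement on $T$ in Theorem \ref{main}\,$(iii)$ cannot be dropped.\\
$(ii)$ Without a restriction such as analyticity there is no uniqueness. Solving \eqref{fAL} for $\alpha^\pm$ shows that any two smooth functions $\alpha(0,\dott),\alpha(1,\dott)$ generate a solution on $\Z\times\R$. Altering them by functions that vanish to infinite order at $t=0$ does not alter the initial data. By Theorem \ref{growth}, for $\kappa=0$ the analytic solution is the one selected by truncation of the data.
\end{remark}

\appendix

\section{Sectorial Expansions for Riccati Equations}\label{sA}

This appendix proves the continuation result used in Sections \ref{s3} and \ref{s4}. The argument follows the Ramis--Sibuya and Cauchy--Heine method (see \cite{Ba}), with sectors adapted to a convex polygon in the $t$-plane.

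\begin{lemma}\label{sector}
Let $\Omega$ be a domain which is star-shaped with respect to $0$, and let $r\in\N$, $\lambda\in\C\setminus\{0\}$. Let $X(z,t)$ be a $2\times2$ matrix Laurent polynomial in $z$ whose coefficients are meromorphic in $\Omega$ and holomorphic at $0$, such that
\[
X=\frac\lambda2z^r\sigma_3+\begin{pmatrix}O(z^{r-1})&O(z^{r-1})\\ O(z^{r})&O(z^{r-1})\end{pmatrix},\quad z\to\infty .
\]
Suppose that for each $z\neq0$ all solutions of $\psi_t=X\psi$ are meromorphic in $\Omega$. Let $\phi=\sum_{k\geq0}\phi_k(t)z^{-k}$, $\phi_k\in\C[[t]]$, satisfy
\begin{equation}\label{A1}
\phi_t=X_{21}+(X_{22}-X_{11})\phi-X_{12}\phi^2 .
\end{equation}
Then for every $k\in\Z$ and every Laurent polynomial $q(z)=\lambda z^r+O(z^{r-1})$, the series
\begin{equation}\label{A2}
[z^{-1}]\big(z^ke^{-tq(z)}\phi(z,0)\big)\in\C[[t]]
\end{equation}
is holomorphic in $\Omega$.
\end{lemma}
\begin{proof}
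Let $Z\subset\Omega$ be the discrete set of poles of the coefficients of $X$. The coefficient of $z^{r-k}$ in \eqref{A1} expresses $\lambda\phi_k$ as a polynomial in the coefficients of $X$ and in $\phi_j,\partial_t\phi_j$, $j<k$. So every $\phi_k$ converges and extends holomorphically to $\Omega\setminus Z$.

\emph{Step 1: The sectors.} Fix $t'\in\Omega$. Choose a compact convex polygon $Q\subset\Omega$ with $[0,t']$ in its interior. After a small perturbation of the vertices, $Z$ meets neither the edges of $Q$ nor the segments from $0$ to the vertices. Put
\[
H(z)=\max_{t\in Q}\Re(-\lambda z^rt).
\]
Then $H(z)\geq\varepsilon|z|^r$ for some $\varepsilon>0$. The $z$-plane splits into finitely many closed sectors $\Sigma_j$, indexed cyclically and counterclockwise, such that on $\Sigma_j$ the maximum is attained at a fixed vertex $t_j$. On the ray $L_j=\Sigma_j\cap\Sigma_{j+1}$ it is attained along the edge $[t_j,t_{j+1}]$, so
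\begin{equation}\label{A3}
\Re\big(\lambda z^r(t_{j+1}-t_j)\big)=0,\quad z\in L_j .
\end{equation}

\emph{Step 2: Solutions with expansion $\phi$.} Let $\psi_j=(\psi_{j,1},\psi_{j,2})^\top$ solve $\psi_t=X\psi$ with $\psi_j(z,t_j)=(1,0)^\top$. Along $t=(1-x)t_j$, $0\leq x\leq1$, the quotient $u=\psi_{j,2}/\psi_{j,1}$ solves \eqref{A1} and vanishes at $x=0$. Hence
\[
u_x=\lambda z^rt_j\,u+O(|z|^r)+O\big(|z|^{r-1}(|u|+|u|^2)\big).
\]
For $z\in\Sigma_j$ one has $\Re(\lambda z^rt_j)=-H(z)\leq-\varepsilon|z|^r$. So there are $C,\rho\geq1$ such that $u$ cannot leave the disk $|u|\leq C$ when $z\in\Sigma_j$, $|z|\geq\rho$. Integrating $\partial_t\ln\psi_{j,1}=X_{11}+X_{12}u$ gives
\begin{equation}\label{A4}
|\psi_{j,1}(z,0)|=\exp\big(H(z)/2+O(|z|^{r-1})\big),\quad z\in\Sigma_j,\ |z|\geq\rho .
\end{equation}
In particular, $u_j(z)=\psi_{j,2}(z,0)/\psi_{j,1}(z,0)$ is holomorphic near this set.

The partial sum $\sum_{k\leq m}\phi_kz^{-k}$ solves \eqref{A1} up to an error $O(|z|^{r-m-1})$. Its difference $v$ from $u$ is bounded at $x=0$ and satisfies
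\[
v_x=\big(\lambda z^rt_j+O(|z|^{r-1})\big)v+O(|z|^{r-m-1}).
\]
Variation of constants yields, for every $m$,
\begin{equation}\label{A5}
u_j(z)=\sum_{k=0}^m\phi_k(0)z^{-k}+O(|z|^{-m-1}),\quad z\to\infty,\ z\in\Sigma_j .
\end{equation}

\emph{Step 3: The jumps.} Let $z\in L_j$, $|z|\geq\rho$. Since $\psi_j$ is single-valued, its value at $t_{j+1}$ may be computed along the edge $[t_j,t_{j+1}]$. By \eqref{A3}, conjugation by $\diag(1,|z|^{-1/2})$ turns $(t_{j+1}-t_j)X$ into a skew-Hermitian matrix plus $O(|z|^{r-1/2})$. Gronwall's inequality gives
\[
\|\psi_j(z,t_{j+1})\|\leq\exp\big(C|z|^{r-1/2}\big).
\]
The Wronskian $\det(\psi_j,\psi_{j+1})$ obeys the same bound at $t_{j+1}$. Since the trace of $X$ is $O(|z|^{r-1})$, it does so at $t=0$ as well, with a larger $C$. Dividing by $\psi_{j,1}\psi_{j+1,1}$ and using \eqref{A4}, we obtain
\begin{equation}\label{A6}
|u_j(z)-u_{j+1}(z)|\leq\exp\big(-H(z)+C|z|^{r-1/2}\big),\quad z\in L_j,\ |z|\geq\rho .
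\end{equation}

\emph{Step 4: The continuation.} Orient arcs counterclockwise and rays outward, and define
\[
E(p)=\frac1{2\pi i}\sum_j\bigg(\int_{\Sigma_j\cap\{|z|=\rho\}}u_j\,p\,dz+\int_{L_j\cap\{|z|\geq\rho\}}(u_j-u_{j+1})\,p\,dz\bigg).
\]
If $p$ is a Laurent polynomial, Cauchy's theorem shows that $E(p)$ does not change when $\rho$ is increased. Letting $\rho\to\infty$ and using \eqref{A5}, \eqref{A6} gives $E(p)=[z^{-1}](p\,\phi(\dott,0))$.

For $t$ in a compact subset of the interior of $Q$, one has $\Re(-\lambda z^rt)\leq H(z)-\varepsilon'|z|^r$ with some $\varepsilon'>0$. By \eqref{A6}, $E(z^ke^{-tq})$ is holomorphic in the interior of $Q$ and may be differentiated under the integral sign. Its Taylor series at $0$ is therefore \eqref{A2}. The continuations obtained from two polygons agree, since the intersection of their interiors is convex and contains $0$. As $t'\in\Omega$ was arbitrary, the lemma follows.
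\end{proof}

\section{A Focusing Solution That Blows Up}\label{sB}

Here we prove Theorem \ref{sharp}\,$(ii)$. If real functions $y_n(t)$ satisfy
\begin{equation}\label{B1}
\dot y_n=\gamma_n(y_{n+1}-y_{n-1}),\qquad\gamma_n=1+y_n^2,
\end{equation}
then $\alpha(n,t)=e^{-2it}i^{-n}y_n(t)$ solves \eqref{fAL}. We use a similarity constraint of discrete Painlev\'e II type (cf.\ \cite{NP}). Such reductions are well known. What has to be proved is the bound in $n$.

Let $h=1/(t_*-t)$ and $0<\eta\leq1$. Put $\delta_n=2\eta$ for even $n$ and $\delta_n=0$ for odd $n$. Define $y_0=0$, $y_1=\eta h$, and $y_{n+1}$, $n\geq1$, by
\begin{equation}\label{B2}
\gamma_n(y_{n+1}+y_{n-1})=h(ny_n+\delta_n).
\end{equation}
Set $y_{-n}=(-1)^{n+1}y_n$. Then \eqref{B2} also holds for $n=0$. Each $y_n$ is a real rational function of $t$ without poles in $t<t_*$.

\begin{lemma}
These functions satisfy \eqref{B1} for all $n\in\Z$.
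\end{lemma}
\begin{proof}
Since $\dot h=h^2$, differentiation of \eqref{B2} shows that $w_n=\dot y_n$ solves
\begin{equation}\label{B3}
w_{n+1}+w_{n-1}=h(y_{n+1}+y_{n-1})+\gamma_n^{-1}\big(nh-2y_n(y_{n+1}+y_{n-1})\big)w_n,\quad n\geq1 .
\end{equation}
Let $v_n=\gamma_n(y_{n+1}-y_{n-1})$. By \eqref{B2},
\[
v_{n\pm1}=\pm\big(h((n\pm1)y_{n\pm1}+\delta_{n\pm1})-2\gamma_{n\pm1}y_n\big),\quad n\geq1 .
\]
Adding these and using $\delta_{n+1}=\delta_{n-1}$ shows that $v_n$ also solves \eqref{B3}. Moreover, $v_0=0=\dot y_0$ and $v_1=hy_1=\dot y_1$. So $v_n=\dot y_n$ for $n\geq0$. Negative $n$ follow by symmetry.
\end{proof}

\begin{lemma}
There are $\eta\in(0,1]$ and $h_0>0$ such that $|y_n|\leq h(1+|n|^{1/2})$ for all $n\in\Z$ and $h\geq h_0$.
\end{lemma}
\begin{proof}
Put $u_n=y_ny_{n+1}/h$ and
\[
J_n=\Big(u_n-\frac{2n+1}4\Big)^2+\Big(\frac{y_n}h-\frac{\delta_{n+1}}2\Big)^2+\Big(\frac{y_{n+1}}h-\frac{\delta_n}2\Big)^2,\quad n\geq0 .
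\]
Then $u_0=0$ and $J_0=1/16$. From \eqref{B2} one computes
\begin{equation}\label{B4}
u_n+u_{n-1}=\frac{ny_n^2+\delta_ny_n}{\gamma_n},\qquad
J_n-J_{n-1}=\frac{n-u_n-u_{n-1}}2=\frac{n-\delta_ny_n}{2\gamma_n}.
\end{equation}

Let $F(n)=n-n^{3/4}$. Suppose that $n\geq5$, $y_n>0$, and $J_n\leq F(n)$. Then $u_n\geq n/2-n^{1/2}>0$, so $y_{n+1}>0$. Also $y_n^2+y_{n+1}^2\leq h^2(F(n)^{1/2}+1)^2$. By \eqref{B4},
\begin{align*}
J_{n+1}-J_{n-1}&\leq\frac{n+1}2\,\frac{y_n^2+y_{n+1}^2}{h^2u_n^2}
\leq\frac{2(n+1)\big(F(n)^{1/2}+1\big)^2}{(n-2n^{1/2})^2}\\
&=2-2n^{-1/4}+O(n^{-1/2}).
\end{align*}
On the other hand, $F(n+1)-F(n-1)=2-\frac32n^{-1/4}+O(n^{-9/4})$. So there is $N\geq5$, independent of $\eta$ and $h$, such that $F(N-1)\geq1$ and the bound above is at most $F(n+1)-F(n-1)$ for $n\geq N$. By induction, the conditions
\begin{equation}\label{B5}
y_N>0,\qquad J_n\leq1,\quad 0\leq n\leq N,
\end{equation}
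imply $J_n\leq F(n)$ for all $n\geq N-1$. They then give $J_n\leq n$ for all $n\geq1$, and hence the asserted bound.

To achieve \eqref{B5}, let $\eta\to0$ and $\eta h\to\infty$. Then $y_1\to+\infty$ and $y_2=\eta^{-1}y_1^2/\gamma_1\to+\infty$. The first identity in \eqref{B4}, together with $y_{n+1}=y_{n-1}u_n/u_{n-1}$ for $n\geq2$, shows inductively that $y_n\to+\infty$ and $u_n\to\lceil n/2\rceil$ for each fixed $n\geq1$. The second identity then gives $J_n\to1/16$. Thus \eqref{B5} holds whenever $\eta$ is small enough and $\eta h$ is large enough.
\end{proof}

Choosing $t_*=1/h_0$ completes the proof of Theorem \ref{sharp}\,$(ii)$.

\end{document}
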